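\documentclass[letterpaper, DIV=18]{scrartcl}
\usepackage{amssymb,amsthm,mathtools,bm}
\usepackage[square,sort,comma,numbers]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\bs}{\pmb{\sigma}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}

\begin{document}
\title{Quantum Annealing of $p$-Spin Glasses\\ Stops at the Energy Density $-2/\sqrt p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\minisec{Abstract}
We determine the energy which quantum annealing reaches in the Ising $p$-spin glass for large $p$. For every run time which diverges subexponentially in the system size, the output has energy density $-(2+o(1))/\sqrt p$. No monotone schedule gets below $-2.7/\sqrt p$, even if it is tailored to the instance and runs for a time $e^{c_pN}$. A single round of a classical threshold rule and a single layer of QAOA both reach the order $-\sqrt{\ln p/p}$. Quantum annealing therefore loses to both by an unbounded factor. We also show that a nonlinear transversal driver can replace the constant $2$ by any larger number. The proofs rest on an operator identity: at nonzero transversal magnetization, the random interaction acts like the position operator of one oscillator.

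\section{Introduction}
Quantum annealing searches for low-energy configurations of a spin glass by slowly switching off a transversal field~\cite{KN98,F01}. In mean-field models with many-body interactions, a first-order transition is expected to block the way to the ground state~\cite{G90,DT90,J08}. For the quantum random energy model (QREM), the transition, an exponentially small gap and exponential run times are theorems~\cite{FGGN08,AW15,MW23}. Since classical algorithms miss the ground state as well, the decisive question is a different one~\cite{B13}: which energy does quantum annealing reach in feasible time, and is it lower than the classical one?

This paper answers the question for $p$-spin glasses with large $p$. Our starting point is the theorem of Kouraich, Manai and Warzel~\cite{KMW25} that, at a fixed field $\Gamma$, the pressure of these glasses tends to that of the QREM as $p\to\infty$. The outcome of annealing turns out to be decided at fields $\Gamma\sim p^{-1/2}$, which this limit does not resolve. We solve the slow dynamics in that window.

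\subsection{Classical case}
On $\mathcal Q_N=\{-1,1\}^N$ we consider the energy
\begin{equation}
U(\bs)=\kappa\sum_{|I|=p}g_I\prod_{i\in I}\sigma_i,\qquad \kappa^2=\frac{p!}{N^{p-1}},
\end{equation}
where $I$ runs over subsets of $\{1,\dots,N\}$ and the $g_I$ are independent standard Gaussians. The ground-state energy density tends to $-\sqrt{2\ln2}$ as $N\to\infty$ and then $p\to\infty$, cf.~\cite{KMW25}.

Our classical benchmark is a one-round threshold rule. Start with all spins equal to $1$ and compute the local fields $h_i=\kappa\sum_{I\ni i}g_I$. Then flip all spins with $h_i>u_p\sqrt p$, where $u_p$ is the value which a standard Gaussian exceeds with probability $1/(2p)$.

\begin{proposition}[cf.~\cite{MH22}]\label{prop:cl}
The output $\bs$ of the threshold rule satisfies
\[
\lim_{N\to\infty}\frac{\E[U(\bs)]}N\le-\frac{u_p}{e\sqrt p}=-\frac{1+o(1)}{e}\sqrt{\frac{2\ln p}{p}}\qquad(p\to\infty).
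\]
\end{proposition}
Formulas of this type are known. A short derivation is included in Section~\ref{sec:comp}.

\subsection{Quantum case}
On $\ell^2(\mathcal Q_N)$, let $X_i$ flip the $i$th spin, let $Z_i$ multiply by $\sigma_i$, and put $T=\sum_iX_i$. A \emph{schedule} of run time $\tau$ is a measurable function $s:[0,\tau]\to[0,1]$. It defines the evolution
\begin{equation}\label{eq:dyn}
i\,\partial_t\psi(t)=H(t)\psi(t),\qquad H(t)=s(t)\,U-(1-s(t))\,T,
\end{equation}
started from the uniform superposition $\psi(0)=\psi_+$. The \emph{output} is a configuration $\bs$ drawn with probability $|\langle\bs|\psi(\tau)\rangle|^2$. Unless stated otherwise, $\Pp$ and $\E$ refer to both the couplings and this measurement.

We call a schedule \emph{monotone} if $s$ is nondecreasing. We call it \emph{slow} if $s(t)=S(t/\tau_N)$, where $S\in C^2[0,1]$ is independent of $N$ with $S(0)=0$, $S(1)=1$, $S'>0$, and
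\[
\tau_N\to\infty,\qquad \ln\tau_N=o(N).
\]
The usual linear schedule with any polynomial run time is an example. Our main result identifies the output energy of all slow schedules.

\begin{theorem}\label{thm:slow}
For any slow schedule and any $\eta>0$:
\[
\lim_{p\to\infty}\limsup_{N\to\infty}\ \Pp\left(\Big|\frac{U(\bs)}N+\frac2{\sqrt p}\Big|>\frac\eta{\sqrt p}\right)=0 .
\]
\end{theorem}

Optimizing over monotone schedules cannot change the order of magnitude.

\begin{theorem}\label{thm:mono}
For every sufficiently large $p$ there are $c_p>0$ and events of the couplings, of probability tending to one as $N\to\infty$, on which
\[
\sup_{s,\tau}\ \sum_{\bs:\ U(\bs)\le-2.7N/\sqrt p}|\langle\bs|\psi(\tau)\rangle|^2\longrightarrow0
\]
uniformly. The supremum is over all monotone schedules with $\tau\le e^{c_pN}$.
\end{theorem}

Both the monotonicity and the form of the driver matter.

\begin{theorem}\label{thm:beyond}
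\begin{enumerate}
\item There is an $N$-independent schedule with $s=1$ followed by $s=0$, i.e.\ one layer of QAOA~\cite{FGG14}, for which $\lim_{N\to\infty}\E[U(\bs)]/N=-(1+o(1))\sqrt{\ln p/p}$ as $p\to\infty$.
\item For every $r>0$ there is an increasing polynomial $F$ with the following property. Replace $T$ in~\eqref{eq:dyn} by $NF(T/N)$, run a slow schedule, and measure when $s$ reaches a suitable value $s_p<1$. Then the conclusion of Theorem~\ref{thm:slow} holds with $r$ in place of $2$.
\end{enumerate}
\end{theorem}

We add four comments.
\begin{enumerate}
\item Since $\max|U|/N$ is bounded in $L^2$, Theorem~\ref{thm:mono} also bounds the expected energy. For large $p$, monotone annealing for an exponential time thus achieves only a fraction $O(1/\sqrt{\ln p})$ of what the threshold rule or one layer of QAOA achieves. The schedule may depend on the couplings, and it may contain pauses and sudden quenches.

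\item The constant $2$ has a simple origin. Write the Hamiltonian as $U-\Gamma T$ with $\Gamma=\gamma/\sqrt p$. Proposition~\ref{prop:ladder} shows that states with transversal magnetization $e^{-r^2/2}$ have $|U|/N\le (r+o(1))/\sqrt p$. In units of $-N/\sqrt p$, the best total energy at this magnetization is $r+\gamma e^{-r^2/2}$. The annealed state follows the local maximum of this function, which disappears at $\gamma=\sqrt e$, $r=1$, with the value $2$. Afterwards the magnetization vanishes on time average, so that lowering the field further does no work.

\item That a spinodal point fixes the outcome of subexponential annealing was found by Bapst and Semerjian~\cite{BS12} for mean-field \emph{ferromagnets}, where permutation symmetry leaves one degree of freedom. The glass has no such symmetry. For glasses at finite $p$, the closest rigorous bounds we know concern circuits of constant or logarithmic depth~\cite{BGMZ22,CHM23}. They rest on overlap gaps, which obstruct classical local algorithms as well, and so do not separate the two. Energies reached by annealing in spin glasses are also studied in~\cite{Ba26}. For $p=2$, a recent preprint~\cite{O26} shows that QAOA of large constant depth approaches the ground-state energy. The formula behind Theorem~\ref{thm:beyond}.1 is known~\cite{CvD21,BGMZ22}, and nonlinear drivers were proposed for ferromagnets in~\cite{SN12}.

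\item The results are asymptotic in $p$. We do not estimate how large $p$ has to be, and we make no claim for $p=3$. The constant $2.7$ is not optimized.
\end{enumerate}

\section{Proof of the main results}
We first derive approximate commutation relations and turn them into a semiclassical calculus. The theorems then follow from suitable choices of observables.

\subsection{Ladder structure of the interaction}
Write $Z_I=\prod_{i\in I}Z_i$ and $X_I=\sum_{i\in I}X_i$. We split $U$ according to the change of $T$ it causes:
\[
U_j:=\kappa\sum_{|I|=p}g_I\,Z_I\,1[X_I=j],\qquad U=\sum_{|j|\le p}U_j,\qquad U_j^*=U_{-j},\qquad[T,U_j]=-2jU_j .
\]
The blocks of the $U_j$ are versions of the Kikuchi matrices of~\cite{WEM19}. We abbreviate $U_f=\sum_jf(j)U_j$.

An operator is \emph{banded} if it changes $T$ by at most $4p$. If $R=\sum_lR_l$ with $[T,R_l]=-2lR_l$, then $R_l$ is a Fourier coefficient of $v\mapsto e^{ivT}Re^{-ivT}$. Hence
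\begin{equation}\label{eq:fourier}
\|R_l\Pi\|\le\|R\,\Pi\|\qquad\text{for every spectral projection $\Pi$ of $T$.}
\end{equation}
The relevant self-adjoint observables and their bracket are
\[
M:=\frac TN,\qquad B:=-\frac{\sqrt p}N\,U,\qquad\Theta:=\frac{i\sqrt p}N\,U_{\sgn},\qquad\{O,O'\}:=\frac{iN}{2p}\,[O,O'] .
\]
We set $\Pi_\mu=1[M\ge\mu]$ and $\varrho(m)=\sqrt{2\ln(1/m)}$. Constants $C_p$ may depend on $p$, but not on $N$.

\begin{proposition}\label{prop:ladder}
Let $\delta,\eps\in(0,1)$. For all sufficiently large $p$ there are events $\Omega_N$ with $\Pp(\Omega_N)\to1$ on which $\|B\|,\|\Theta\|\le C_p$ and:
\begin{enumerate}
\item $\|B\Pi_\mu\|,\ \|\Theta\Pi_\mu\|\le\varrho(\mu)+\eps$ for all $\mu\in[\delta,1]$.
\item Each of the operators $\{B,\Theta\}-1$, $\{M,B\}-M\Theta$ and $\{M,\Theta\}+MB$ has norm at most $\eps$ on the range of $\Pi_\delta$.
\end{enumerate}
\end{proposition}

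The randomness enters only through the next lemma.

\begin{lemma}\label{lem:rm}
Let $W\subset(0,1]$ be a closed interval, $0<\epsilon<\min W$, $\Pi_W=1_W(M)$ and $\T=\{j:\dist(j/p,W)\le\epsilon\}$. There is $c=c(\epsilon)>0$ such that, for large $p$, the following holds with probability tending to one. For every $f:\mathbb Z\to\{-1,0,1\}$ which equals a constant $f_+$ on $\T$ and a constant $f_-$ on $-\T$,
\begin{align}
\big\|\big([U,U_f]-(f_+-f_-)N\big)\Pi_W\big\|&\le Ne^{-cp},\label{eq:rm1}\\
\|U_f\Pi_W\|&\le Ne^{-cp}\qquad\text{if }f_+=f_-=0.\label{eq:rm2}
\end{align}
\end{lemma}
\begin{proof}
Put $\|Y\|_N=(\E\|Y\|^N)^{1/N}$. Markov's inequality gives $\Pp(\|Y\|>2\|Y\|_N)\le2^{-N}$, and there are finitely many $U_f$ for each $p$. It thus suffices to bound $\|\cdot\|_N$. The value of $c$ may decrease from line to line.

For fixed $d\times d$ matrices $R_J$, let $v=\max\{\|\sum R_JR_J^*\|,\|\sum R_J^*R_J\|\}$. By~\cite[Thm.~4.1.1]{T15}, $\Pp(\|\sum g_JR_J\|\ge t)\le2d\,e^{-t^2/2v}$. For $d=2^N$ this yields
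\begin{equation}\label{eq:khin}
\Big\|\sum_Jg_JR_J\Big\|_N\le C\sqrt{Nv}.
\end{equation}
The operators in the lemma are banded. We may therefore compress them with the projection $\Pi'$ onto the levels of $T$ within distance $4p$ of $NW$.

Fix eigenvalues of all $X_i$ such that $\dist(M,W)\le\epsilon/2$, and let $I$ be a uniformly random $p$-set. By Hoeffding's inequality for sampling without replacement~\cite{H63},
\begin{equation}\label{eq:hoeff}
X_I-2,\ X_I,\ X_I+2\in\T\quad\text{except with probability }e^{-cp}.
\end{equation}
The same holds if $I$ is conditioned to contain a given index. We also note that $\kappa^2\binom Np=N+O(p^2)$, and that $\kappa^2\binom{N-r}{p-r}\le N(p/N)^r$.

If $f_\pm=0$, both variances of the matrices $\kappa\Pi'Z_If(X_I)\Pi'$ are at most $Ne^{-cp}$. So~\eqref{eq:khin} gives~\eqref{eq:rm2}.

For~\eqref{eq:rm1}, consider the bilinear expression $A(g,g')=\Pi'[U(g),U_f(g')]\Pi'$. By~\eqref{eq:hoeff},
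\[
\E A(g,g)=\kappa^2\sum_I\big(f(X_I)-f(-X_I)\big)\Pi'=(f_+-f_-)N\,\Pi'+O(Ne^{-cp}).
\]
Let $g'$ be an independent copy of $g$, and put $g^\pm=(g\pm g')/\sqrt2$. Then $A(g,g)-A(g',g')=A(g^+,g^-)+A(g^-,g^+)$. Jensen's inequality therefore gives
\[
\|A(g,g)-\E A(g,g)\|_N\le2\|A(g,g')\|_N .
\]
We condition on $g$ and apply~\eqref{eq:khin} to $\Pi'R_J\Pi'$ with $R_J=\kappa[U,Z_Jf(X_J)]$.

Let $\Delta_iO=Z_iOZ_i-O$, $\Delta_K=\prod_{i\in K}\Delta_i$ and $U^K=\kappa\sum_{I\supset K}g_IZ_I$. On operators acting in $J$, conjugation with $Z_I$ equals $\sum_{K\subset I\cap J}\Delta_K$. Consequently
\[
R_J=-\kappa\sum_{\emptyset\ne K\subset J}U^KZ_J\,\Delta_Kf(X_J),
\]
and by the Cauchy--Schwarz inequality
\[
R_JR_J^*\le2p\kappa^2\sum_{i\in J}U^{\{i\}}Z_J\big(\Delta_if(X_J)\big)^2Z_JU^{\{i\}}+C_p\kappa^2\sum_{K\subset J,\,|K|\ge2}(U^K)^2 .
\]
Here $\Delta_if(X_J)=f(X_J-2X_i)-f(X_J)$, and conjugation with $Z_J$ reverses the sign of the arguments. We sum over $J$, use that $U^{\{i\}}$ is banded, and apply~\eqref{eq:hoeff}. With $V_r=\max_{\bs}\sum_{|K|=r}U^K(\bs)^2$, the result is
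\begin{equation}\label{eq:var}
\Big\|\sum_J\Pi'R_JR_J^*\Pi'\Big\|\le8p^2e^{-cp}\,V_1+\frac{C_p}N\sum_{r=2}^pV_r .
\end{equation}
The operator $-R_J^*$ has the same form as $R_J$, with $f(-\,\cdot)$ in place of $f$. So~\eqref{eq:var} bounds the other variance as well.

For fixed $\bs$, the Euclidean norm of $(U^K(\bs))_{|K|=r}$ has second moment at most $N\binom pr$. By the Schur test, it is a Lipschitz function of $g$ with squared constant at most $\kappa^2\binom{N-r}{p-r}\binom pr$. This is at most $p^2$ for $r=1$ and at most $C_p$ for $r\geq2$. Gaussian concentration and a union bound over $\bs$ give
\[
\|V_1^{1/2}\|_N\le Cp\sqrt N,\qquad\|V_r^{1/2}\|_N\le C_p\sqrt N .
\]
Hence $\|A(g,g')\|_N\le Cp^2e^{-cp/2}N+C_p\sqrt N$, which proves~\eqref{eq:rm1}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ladder}]
A union bound gives $\|U\|\le2N$ with probability tending to one. By~\eqref{eq:fourier}, this bounds $B$, $\Theta$ and each $U_j$. We use Lemma~\ref{lem:rm} for finitely many intervals and a small auxiliary $\epsilon$. The symbol $o_p(1)$ denotes errors which vanish as $N\to\infty$ and then $p\to\infty$.

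\emph{1.} Let $W=[\mu,1]$, $j_0=(\mu-\epsilon)p$ and $A=\sum_{j\ge j_0}U_j$. Then
\[
[A^*,A]=[U,A]-\sum_{|j'|<j_0}\ \sum_{j\ge j_0}[U_{j'},U_j].
\]
Each commutator in the double sum is a Fourier component of $[U_{j'},U]$. Thus~\eqref{eq:rm1} and~\eqref{eq:fourier} show that $\|([A^*,A]-N)\Pi_\mu\|=o_p(1)N$.

For $t\ge\mu N$ put $\alpha(t)=\|A\,1[T\ge t]\|^2$. We use $A^*A=AA^*+[A^*,A]$ and the fact that $A$ lowers $T$ by at least $2j_0$:
\[
\alpha(t)\le\|1[T\ge t]\,A\|^2+(1+o_p(1))N\le\alpha(t+2j_0)+(1+o_p(1))N .
\]
Now iterate from $t=\mu N$ to $t\geq\mu'N$, where $\mu'>\mu$. By~\eqref{eq:rm2}, $A$ and $A_+:=\sum_{j>0}U_j$ differ by at most $Ne^{-cp}$ on the range of $\Pi_\mu$. Therefore $a(\mu):=4pN^{-2}\|A_+\Pi_\mu\|^2$ satisfies
\[
a(\mu)\le a(\mu')+\frac{2(\mu'-\mu)}{\mu-\epsilon}+o_p(1),\qquad a(\mu')=0\quad\text{for }\mu'>1 .
\]
We sum along a fine partition. With $\epsilon$ small and $p$ large, this gives $a(\mu)\le2\ln(1/\mu)+\eps^2/4$ on $[\delta,1]$; between partition points we use that $a$ is monotone.

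Finally, $U=A_++A_+^*+U_0$ and $U_{\sgn}=A_+-A_+^*$. Moreover, $\|A_+^*\Pi_\mu\|=\|\Pi_\mu A_+\Pi_\mu\|\le\|A_+\Pi_\mu\|$ and $\|U_0\Pi_\mu\|\le Ne^{-cp}$. The first claim follows.

\emph{2.} Since $\{B,\Theta\}=[U,U_{\sgn}]/2N$, the first relation is~\eqref{eq:rm1}. The other two brackets are
\[
\{M,B\}=\frac i{N\sqrt p}\sum_jj\,U_j,\qquad\{M,\Theta\}=\frac1{N\sqrt p}\sum_j|j|\,U_j .
\]
Let $W\subset[\delta,1]$ have length at most $\epsilon$, and let $\mu\in W$. By~\eqref{eq:rm2}, the terms with $|j|\notin\T$ contribute $o_p(1)$ on the range of $\Pi_W$.

The function $v\mapsto\sum_{j\in\T}e^{iv(j-\mu p)}U_j\Pi_W$ has frequencies of modulus at most $2\epsilon p$. Its norm is constant, and at most $C_\delta N/\sqrt p$ by the first part and~\eqref{eq:rm2}. Bernstein's inequality for the derivative yields
\[
\Big\|\sum_{j\in\T}(j-\mu p)\,U_j\Pi_W\Big\|\le2\epsilon\,C_\delta N\sqrt p .
\]
The same bound holds with $U_{-j}$ in place of $U_j$. On the range of $\Pi_W$, the two brackets thus equal $\mu\Theta$ and $-\mu B$ up to $O(C_\delta\epsilon)+o_p(1)$. At the same cost, $\mu$ may be replaced by $M$.

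Divide $[\delta,1]$ into consecutive intervals of equal length at most $\epsilon$. For large $N$, a banded operator maps the subspaces of non-adjacent intervals to orthogonal subspaces. Its norm on the range of $\Pi_\delta$ is hence at most twice the largest of its norms on these subspaces. Choosing $\epsilon$ small completes the proof.
\end{proof}

\subsection{Semiclassical calculus}
Fix $\delta,\eps,p$ and an arbitrary sequence of realizations in $\Omega_N$. From now on $o(1)$ refers to $N\to\infty$, and for operators to the norm. Since the sequence is arbitrary, all conclusions are uniform on $\Omega_N$.

By~\eqref{eq:fourier}, the commutators of $M$ with $B$ and $\Theta$ are $O(1/N)$. Thus $M$ and $B$ commute in the $C^*$-algebra of bounded operator sequences modulo null sequences. The unitary $Z_1\cdots Z_N$ fixes $B$ and reverses $M$. By this symmetry and Proposition~\ref{prop:ladder}, the joint spectrum of $(M,B)$ lies in the compact set
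\[
\K=\big\{(m,b):\ |m|\le1,\ |b|\le C_p,\ \text{and } |b|\le\varrho(|m|)+\eps\text{ if }|m|>\delta\big\}.
\]
Every continuous $G$ therefore defines an operator $G(M,B)$ up to $o(1)$. Products are respected, and
\begin{equation}\label{eq:calc}
G\ge0\text{ on }\K\quad\Longrightarrow\quad G(M,B)\ge-o(1),
\end{equation}
uniformly over compact families of functions. The same applies to the pair $(M,\Theta)$. For smooth $G$, a Taylor expansion in each Fourier component gives
\begin{equation}\label{eq:chain}
\{G(M),R\}=G'(M)\{M,R\}+o(1),\qquad R\in\{B,\Theta\}.
\end{equation}

In this subsection we allow $H=sU-(1-s)NF(M)$ with a polynomial $F$, and we write $\langle O\rangle=\langle\psi(t)|O\psi(t)\rangle$. The first lemma describes how the energy distribution is transported. It also shows that a barrier in $M$ is not crossed.

\begin{lemma}\label{lem:transport}
Let $Y_u=a_uB+G_u(M)$, where the real number $a_u$ and the real polynomial $G_u$ are independent of $N$ and smooth in a parameter $u$ from a compact interval. Let $u(t)$ be monotone and $C^1$, and suppose that $Y_{u(t)}$ commutes with $H(t)$. Let $\varphi,\chi$ be smooth, and assume one of the following:
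\begin{enumerate}
\item $\chi=1$.
\item $\chi'$ is supported in the interior of an interval $W$, $\varphi$ is supported in $[y_0,\infty)$, and the compression of every $Y_u$ to the range of $\Pi_W$ is at most $y_0-d$, where $d>0$.
\end{enumerate}
Then there is $c>0$ such that, uniformly for $0\le t_0\le t_1\le e^{cN}$,
\begin{equation}\label{eq:transport}
\big\langle\varphi(Y_u)\chi(M)\big\rangle\Big|_{t_0}^{t_1}=\int_{t_0}^{t_1}\big\langle\varphi'(Y_u)\,\chi(M)\,\partial_uY_u\big\rangle\,\dot u\,dt+o(1).
\end{equation}
In the second case, $\|1[Y_u\ge y_0]\,\Pi_{W'}\|$ is exponentially small for every closed interval $W'$ in the interior of $W$.
\end{lemma}
\begin{proof}
We start with the last claim, using the method of Combes and Thomas~\cite{CT73}. Let $P=1[Y\ge y_0]$, let $Y_W$ be the compression of $Y$, and put $R=\Pi_WY(1-\Pi_W)P$. Then $\Pi_WPY-Y_W\Pi_WP=R$, and hence
\[
\Pi_WP=\int_0^\infty e^{vY_W}R\,e^{-vY}\,dv,\qquad\|Re^{-vY}\|\le C_p\,e^{-vy_0}.
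\]
Let $\omega=\dist(T,\mathbb R\setminus NW)$. The range of $R$ lies in $\{\omega\le2p\}$. By~\eqref{eq:fourier}, there is $\alpha>0$ independent of $N$ such that conjugation with $e^{\alpha\omega}$ changes $Y_W$ by at most $d/2$ in norm. Thus $\|e^{\alpha\omega}e^{vY_W}e^{-\alpha\omega}\|\le e^{v(y_0-d/2)}$. It follows that $\|e^{\alpha\omega}\Pi_WP\|$ is bounded in $N$, as required.

The time derivative of $\langle\varphi(Y)\chi(M)\rangle$ is
\[
\big\langle\varphi(Y)\,i[H,\chi(M)]\big\rangle+\dot u\,\big\langle(\partial_u\varphi(Y))\chi(M)\big\rangle .
\]
The first term vanishes if $\chi=1$. Otherwise $[H,\chi(M)]=\Pi_{W'}[H,\chi(M)]$ for a suitable $W'$, so this term is exponentially small. For the second term, note that $\|[Y,\partial_uY]\|=O(1/N)$. Fourier inversion and Duhamel's formula then give $\partial_u\varphi(Y)=\varphi'(Y)\partial_uY+O(1/N)$. Since $u$ has bounded total variation, \eqref{eq:transport} follows.
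\end{proof}

For slow schedules we also have a virial theorem.

\begin{lemma}\label{lem:virial}
Let the schedule be slow. If $O_s$ and $\partial_sO_s$ are continuous in $s$ and bounded uniformly in $N$ on $[s_0,s_1]$, then $\int_{s_0}^{s_1}\langle i[H,O_s]\rangle\,ds\to0$.
\end{lemma}
\begin{proof}
The integral equals $\langle\dot s\,O\rangle\big|_{t_0}^{t_1}-\int_{t_0}^{t_1}\langle\partial_t(\dot s\,O)\rangle\,dt$. Here $\dot s=O(\tau_N^{-1})$ and $\ddot s=O(\tau_N^{-2})$, so both terms are $O(\tau_N^{-1})$.
\end{proof}

Below we use the parameters
\[
\lambda=\frac s{(1-s)\sqrt p},\qquad\gamma=\frac1\lambda,\qquad\text{in which}\qquad H=-(1-s)N\big(F(M)+\lambda B\big).
\]
For $F(m)=m$ this also reads $H=-sNp^{-1/2}(B+\gamma M)$.

\subsection{Monotone schedules}
The first step below is a variant of the energy inequality for monotone schedules in~\cite{C21}.

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
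By approximation in $L^1$, we may assume that $s$ is smooth with $s(0)=0$ and $s(\tau)=1$. We take $\delta=1/30$ and a sufficiently small absolute constant $\eps$.

\emph{Step 1: $0\le\lambda\le4/9$.} Consider
\[
Y_\lambda=\frac{M-1+\lambda(B+2\eps)}{\lambda+\eps},\qquad\partial_\lambda Y_\lambda=\frac{1-M+\eps(B+2\eps)}{(\lambda+\eps)^2}.
\]
For $m\ge1/4$ we have $\varrho(m)\le2\sqrt{1-m}$. On $\K\cap\{m\ge1/4\}$ it follows that
\[
1-m+\eps(b+2\eps)\ge(\sqrt{1-m}-\eps)^2\ge0 .
\]
At $m_1=e^{-5/4}>1/4$ one computes $m_1-1+\frac49\varrho(m_1)<-0.0107$. Let $W\subset(1/4,1)$ be a sufficiently short interval around $m_1$. By Proposition~\ref{prop:ladder}, the compression of $Y_\lambda$ to $W$ is at most $-0.02$ for all $\lambda\le4/9$.

Let $\chi$ increase from $0$ to $1$ inside $W$, and let $\varphi$ increase from $0$ to $1$ on $[-0.01,0]$. Since $Y_0\psi_+=0$, we have $\langle\varphi(Y)\chi(M)\rangle=1$ initially. By~\eqref{eq:transport} and~\eqref{eq:calc}, this expectation decreases by at most $o(1)$. Hence $M\ge1/4$ with probability $1-o(1)$ when $\lambda=4/9$.

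\emph{Step 2: $9/4\ge\gamma\ge0$.} Consider $\frac94e^{-r^2/2}+r$ for $0\le r\le\varrho(1/4)$. Its values at both endpoints are at most $9/4$. Its only interior local maximum lies at the root $r\in(1/2,1)$ of $\frac94re^{-r^2/2}=1$, where the value is $r+1/r<5/2$. Therefore $b+\frac94m<5/2$ on $\K\cap\{m\ge1/4\}$.

Let $Y_\gamma=B+\gamma(M+1/20)$, and let $\varphi$ increase from $0$ to $1$ on $[5/2+9/80,\,2.7]$. By Step 1, $\langle\varphi(Y_{9/4})\rangle=o(1)$.

At any point of $\K$ with $m\le-1/20$, the function $b+\gamma(m+1/20)$ is at most $\varrho(1/20)+\eps<5/2$. So $\varphi'$ vanishes there, and~\eqref{eq:calc} gives $\varphi'(Y_\gamma)\,\partial_\gamma Y_\gamma\ge-o(1)$. Since $\gamma$ decreases in time, \eqref{eq:transport} with $\chi=1$ shows that $\langle\varphi(B)\rangle=o(1)$ at the end. This is the claim.
\end{proof}

\subsection{Slow schedules}
We first follow the metastable paramagnet, for a general driver. Define
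\[
\Lambda(r)=r\,e^{-r^2/2}F'(e^{-r^2/2}).
\]

\begin{proposition}\label{prop:follow}
Suppose that $\Lambda'>0$ on $[0,r_2]$, and let $0<r_1<r_2$. For a slow schedule, consider the state at $\lambda=\Lambda(r_1)$. As $N\to\infty$ and then $p\to\infty$, the distributions of $M$ and $B$ concentrate at $e^{-r_1^2/2}$ and $r_1$, respectively.
\end{proposition}
\begin{proof}
Take $\delta<e^{-r_2^2/2}$. The constants $c,C$ in this proof do not depend on $p$ or $\eps$.

The function $G_\lambda(r)=F(e^{-r^2/2})+\lambda r$ has derivative $\lambda-\Lambda(r)$. For $\lambda\le\Lambda(r_1)$ it is thus uniformly concave on $[0,r_2]$, with maximum at $r_\lambda=\Lambda^{-1}(\lambda)$. Define the energy deficit
\[
D=G_\lambda(r_\lambda)-F(m)-\lambda b,\qquad\text{so that}\qquad\partial_\lambda D=r_\lambda-b .
\]
We use the same letter for the corresponding operator.

\emph{Step 1: pointwise bounds.} We have $D=G_\lambda(r_\lambda)-G_\lambda(\varrho(m))+\lambda(\varrho(m)-b)$. On $\K_+=\K\cap\{m\ge e^{-r_2^2/2}\}$, where $b$ is bounded, this gives
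\begin{equation}\label{eq:coercive}
D+C\eps\ \ge\ c\,(\varrho(m)-r_\lambda)^2+\lambda\,|\varrho(m)-b|,\qquad\text{and hence}\qquad\lambda(b-r_\lambda)^2\le C(D+C\eps).
\end{equation}
Since $F'>0$ on $[e^{-r_2^2/2},1]$, we may write $mF'(m)=\omega(F(m))$ there with a smooth function $\omega$. Put $y=F(e^{-r_\lambda^2/2})$. Then
\[
F(m)-y=-D-\lambda(b-r_\lambda),\qquad\lambda=r_\lambda\,\omega(y),\qquad\Lambda'(r_\lambda)=\omega(y)-\lambda r_\lambda\,\omega'(y).
\]
A Taylor expansion of $\omega$ and~\eqref{eq:coercive} show that $V:=mF'(m)\,b-\lambda$ satisfies
\begin{equation}\label{eq:linear}
\big|V-\Lambda'(r_\lambda)(b-r_\lambda)\big|\le C(D+C\eps)\qquad\text{on }\K_+ .
\end{equation}

\emph{Step 2: the barrier.} Choose a short closed interval $W\subset(e^{-r_2^2/2},e^{-r_1^2/2})$. By concavity and Proposition~\ref{prop:ladder}, there is $d\in(0,1/4)$ such that, for small $\eps$ and all $\lambda\le\Lambda(r_1)$, the compression of $D$ to $W$ is at least $4d$.

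Let $\chi$ increase from $0$ to $1$ inside $W$. Let $\varphi$ be smooth and nonincreasing, with $\varphi(x)=1-x$ for $x\le d$ and $\varphi(x)=0$ for $x\ge2d$. Lemma~\ref{lem:transport}, applied to $Y=-D$, shows that $\Phi(\lambda):=\langle\varphi(D)\chi(M)\rangle$ obeys
\begin{equation}\label{eq:Phi}
\Phi(\lambda)=1+\int_0^\lambda\big\langle\varphi'(D)\chi(M)(r_{\lambda'}-B)\big\rangle\,d\lambda'+o(1).
\end{equation}
Here and below, we drop imaginary parts, which are $o(1)$.

\emph{Step 3: the virial identity.} Consider $O=\varphi'(D)\chi(M)\Theta/\Lambda'(r_\lambda)$. The factor $\varphi'(D)$ commutes with $H$. The bracket of $\chi(M)$ with $B$ lives inside $W$, where $\varphi'(D)$ is exponentially small by Lemma~\ref{lem:transport}. Hence Proposition~\ref{prop:ladder} and~\eqref{eq:chain} give
\[
\{F(M)+\lambda B,\,O\}=-\frac{\varphi'(D)\chi(M)\,V}{\Lambda'(r_\lambda)}+O(\eps)+o(1).
\]
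By Lemma~\ref{lem:virial}, applied to $O$ times a smooth scalar factor, the expectation of the left side has $\lambda$-integral $o(1)$.

We insert~\eqref{eq:linear} into~\eqref{eq:Phi}. On $\K$ we have $|\varphi'(D)|\,\chi\,(D+C\eps)\le C(1-\varphi(D)\chi+C\eps)$. Therefore
\[
1-\Phi(\lambda)\le C\eps+C\int_0^\lambda\big(1-\Phi(\lambda')+C\eps\big)\,d\lambda'+o(1).
\]
Gronwall's lemma yields $1-\Phi\le C\eps+o(1)$.

On $\K$, the function $1-\varphi(D)\chi$ is at least $-C\eps$. By~\eqref{eq:coercive}, at $\lambda=\Lambda(r_1)>0$ it is bounded below by a positive constant outside any fixed neighborhood of $(e^{-r_1^2/2},r_1)$, once $\eps$ is small. Since $\eps$ may be taken to zero as $p\to\infty$, \eqref{eq:calc} concludes the proof.
\end{proof}

Below the spinodal field we use a positive commutator, in the spirit of Mourre's method~\cite{M81}.

\begin{proposition}\label{prop:escape}
Let $F(m)=m$ and $0<\gamma_2<\sqrt e$. For a slow schedule, $\int_0^{\gamma_2}\langle|M|\rangle\,d\gamma$ tends to zero as $N\to\infty$ and then $p\to\infty$.
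\end{proposition}
\begin{proof}
Put $\nu=1-\gamma_2/\sqrt e>0$ and $a=\nu/4$. Let $\zeta$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $L\ge1$ define
\[
w(\ell)=(1+\ell)^{-a}\,\zeta(\ell/L),\qquad\ell=\ln(1/m).
\]
We regard $w$ and $w'=dw/d\ell$ as smooth functions of $m$ which vanish for $m\le e^{-2L}$, and we take $\delta<e^{-2L}$. By Proposition~\ref{prop:ladder} and~\eqref{eq:chain},
\[
\{B+\gamma M,\ w\,\Theta\}=w\,(1-\gamma MB)+w'\,\Theta^2+O(C_L\eps)+o(1).
\]
On the support of $w$, the following bounds hold in the joint spectra.
\begin{itemize}
\item Since $re^{-r^2/2}\le e^{-1/2}$, we have $1-\gamma mb\ge\nu-2\eps$ for $|\gamma|\le\gamma_2$.
\item $\Theta^2\le2\ell+C_L\eps$.
\item $0\le-2\ell w'\le2aw+CL^{-a}$.
\end{itemize}
The bracket is therefore at least $\frac\nu2w-CL^{-a}-C_L\eps-o(1)$. Lemma~\ref{lem:virial} now gives
\[
\frac\nu2\int_0^{\gamma_2}\langle w\rangle\,d\gamma\le CL^{-a}+C_L\eps+o(1).
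\]
Conjugation with $Z_1\cdots Z_N$ reverses the signs of $M$ and $\gamma$. The argument did not use the sign of $\gamma$ or the initial state, so the same bound holds with $-M$ in place of $M$.

For fixed $\eta>0$ and $L\ge\ln(1/\eta)$, we have $w\ge(1+\ln(1/\eta))^{-a}$ on $\{m\ge\eta\}$. We let $N\to\infty$, then $p\to\infty$ together with $\eps\to0$, then $L\to\infty$, and finally $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
For $F(m)=m$ we have $\Lambda(r)=re^{-r^2/2}$, and $\Lambda'>0$ on $[0,1)$. Let $r_1<1$ and $\gamma_1=1/\Lambda(r_1)$. By Proposition~\ref{prop:follow}, at $\gamma=\gamma_1$ the distribution of $Y_\gamma=B+\gamma M$ concentrates at $r_1+1/r_1$.

Let $0\le\varphi\le1$ be smooth, supported in $(2-\eta,2+\eta)$ and equal to $1$ near $2$. If $r_1$ is close to $1$, then $\langle\varphi(Y_{\gamma_1})\rangle\to1$. By~\eqref{eq:transport} with $\chi=1$ and by~\eqref{eq:calc}, the final state satisfies
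\[
\langle\varphi(B)\rangle\ge\langle\varphi(Y_{\gamma_1})\rangle-\|\varphi'\|_\infty\Big(\gamma_1-\gamma_2+\int_0^{\gamma_2}\langle|M|\rangle\,d\gamma\Big)-o(1)
\]
for any $0<\gamma_2<\sqrt e$. The integral vanishes in the limit by Proposition~\ref{prop:escape}. It remains to let $r_1\uparrow1$, so that $\gamma_1\downarrow\sqrt e$, and $\gamma_2\uparrow\sqrt e$.
\end{proof}

\subsection{Competing algorithms}\label{sec:comp}
\begin{proof}[Proof of Proposition~\ref{prop:cl}]
For fixed $I$, the covariance matrix of $(h_i)_{i\in I}$ tends to $p$ times the identity, and $\E[g_Ih_i]=\kappa$. Let $\phi$ be the standard Gaussian density. Regressing $g_I$ on these fields gives
\[
\E\Big[g_I\prod_{i\in I}\sigma_i\Big]=-\kappa\Big(2\sqrt p\,\phi(u_p)\,(1-1/p)^{p-1}+o(1)\Big).
\]
We multiply by $\kappa\binom Np/N$. The claim follows from $\phi(u_p)\ge u_p/(2p)$, $(1-1/p)^{p-1}\ge1/e$ and $u_p\sim\sqrt{2\ln p}$.
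\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:beyond}]
\emph{1.} Take $s=1$ for a time $\alpha$ and then $s=0$ for a time $\beta$. We have
\[
e^{-i\beta T}Z_Ie^{i\beta T}=Z_I\prod_{i\in I}(\cos2\beta+iX_i\sin2\beta).
\]
In the expansion of this product, a subset $K\subset I$ contributes the average over $\bs$ of $Z_I(\bs)e^{i\alpha\Delta}$. Here $\Delta=U(\bs)-U(\bs^K)$, and $\bs^K$ is $\bs$ flipped on $K$.

The variance of $\Delta$ tends to $4p|K|$. By Gaussian integration by parts, $\E[g_IZ_I(\bs)e^{i\alpha\Delta}]$ equals $2i\alpha\kappa\,(e^{-2\alpha^2p|K|}+o(1))$ for odd $|K|$ and vanishes for even $|K|$. Therefore
\[
\lim_{N\to\infty}\frac{\E[U(\bs)]}N=-2\alpha\operatorname{Im}\big(\cos2\beta+ie^{-2\alpha^2p}\sin2\beta\big)^p .
\]
Choose $\sin2\beta=1/(\sqrt p\,\ln p)$ and $e^{-2\alpha^2p}=\pi\ln p/(2\sqrt p)$. The power then tends to $i$, and $2\alpha\sim\sqrt{\ln p/p}$.

\emph{2.} Choose a polynomial $F'$ which is positive on $[-1,1]$ and $C^1$-close to $1/m$ on $[e^{-(r+1)^2/2},1]$. Then $\Lambda'$ is close to $1$ on $[0,r+1]$. Proposition~\ref{prop:follow} applies with $r_1=r$, and $s_p$ is the value of $s$ at which $\lambda=\Lambda(r)$.
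\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AW15} J. Adame, S. Warzel. Exponential vanishing of the ground-state gap of the quantum random energy model via adiabatic quantum computing. J. Math. Phys. 56 (2015).
\bibitem{Ba26} C. L. Baldwin. Reaching states below the threshold energy in spin glasses via quantum annealing. arXiv:2603.23602.
\bibitem{B13} V. Bapst, L. Foini, F. Krzakala, G. Semerjian, F. Zamponi. The quantum adiabatic algorithm applied to random optimization problems: the quantum spin glass perspective. Phys. Rep. 523 (2013).
\bibitem{BS12} V. Bapst, G. Semerjian. On quantum mean-field models and their quantum annealing. J. Stat. Mech. (2012), P06007.
\bibitem{BGMZ22} J. Basso, D. Gamarnik, S. Mei, L. Zhou. Performance and limitations of the QAOA at constant levels on large sparse hypergraphs and spin glass models. FOCS 2022.
\bibitem{C21} A. Callison, M. Festenstein, J. Chen, L. Nita, V. Kendon, N. Chancellor. Energetic perspective on rapid quenches in quantum annealing. PRX Quantum 2 (2021).
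\bibitem{CHM23} A. Chen, N. Huang, K. Marwaha. Local algorithms and the failure of log-depth quantum advantage on sparse random CSPs. Preprint (2023).
\bibitem{CvD21} J. Claes, W. van Dam. Instance independence of single layer quantum approximate optimization algorithm on mixed-spin models at infinite size. Quantum 5 (2021).
\bibitem{CT73} J.-M. Combes, L. Thomas. Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators. Commun. Math. Phys. 34 (1973).
\bibitem{DT90} V. Dobrosavljevic, D. Thirumalai. $1/p$ expansion for a $p$-spin interaction spin-glass model in a transverse field. J. Phys. A 23 (1990).
\bibitem{FGG14} E. Farhi, J. Goldstone, S. Gutmann. A quantum approximate optimization algorithm. arXiv:1411.4028.
\bibitem{F01} E. Farhi, J. Goldstone, S. Gutmann, J. Lapan, A. Lundgren, D. Preda. A quantum adiabatic evolution algorithm applied to random instances of an NP-complete problem. Science 292 (2001).
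\bibitem{FGGN08} E. Farhi, J. Goldstone, S. Gutmann, D. Nagaj. How to make the quantum adiabatic algorithm fail. Int. J. Quantum Inf. 6 (2008).
\bibitem{G90} Y. Y. Goldschmidt. Solvable model of the quantum spin glass in a transverse field. Phys. Rev. B 41 (1990).
\bibitem{H63} W. Hoeffding. Probability inequalities for sums of bounded random variables. J. Amer. Statist. Assoc. 58 (1963).
\bibitem{J08} T. J\"org, F. Krzakala, J. Kurchan, A. C. Maggs. Simple glass models and their quantum annealing. Phys. Rev. Lett. 101 (2008).
\bibitem{KN98} T. Kadowaki, H. Nishimori. Quantum annealing in the transverse Ising model. Phys. Rev. E 58 (1998).
\bibitem{KMW25} A. Kouraich, C. Manai, S. Warzel. The quantum random energy model is the limit of quantum $p$-spin glasses. Preprint (2025).
\bibitem{MW23} C. Manai, S. Warzel. Spectral analysis of the quantum random energy model. Commun. Math. Phys. 402 (2023).
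\bibitem{MH22} K. Marwaha, S. Hadfield. Bounds on approximating Max $k$XOR with quantum and classical local algorithms. Quantum 6 (2022).
\bibitem{M81} E. Mourre. Absence of singular continuous spectrum for certain self-adjoint operators. Commun. Math. Phys. 78 (1981).
\bibitem{O26} OpenAI. QAOA attains the SK ground-state energy in the thermodynamic-first limit. Preprint, github.com/openai/math (2026).
\bibitem{SN12} Y. Seki, H. Nishimori. Quantum annealing with antiferromagnetic fluctuations. Phys. Rev. E 85 (2012).
\bibitem{T15} J. A. Tropp. An introduction to matrix concentration inequalities. Found. Trends Mach. Learn. 8 (2015).
\bibitem{WEM19} A. S. Wein, A. El Alaoui, C. Moore. The Kikuchi hierarchy and tensor PCA. FOCS 2019.
\end{thebibliography}
\end{document}
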